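\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cvd}{l^2_{\searrow}}
\newcommand{\cvt}{l^3_{\searrow}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{On Moments of Multiplicative Coalescents via Random Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J90, 05C80; secondary 60K35, 60E15}
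\keywords{Multiplicative coalescent, random graph, random signs,
exponential moments, excursion}

\begin{document}

\begin{abstract}
Konarovskyi and Limic showed that the $l^2$ norm of a multiplicative
coalescent has finite moments of every order at every time. We give a
one-page proof of this theorem, in which a single expectation involving
random signs is estimated in two ways. The proof yields more: the squared
norm has all exponential moments, which is optimal. By a separate short
argument, adapted from work of Hutchcroft, we also obtain all moments for
the extremal eternal coalescents.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is motivated by the paper \cite{KL24} of Konarovskyi and Limic,
whose main theorem states that the $l^2$ norm of a multiplicative coalescent
has finite moments of all orders. They had needed the fourth moment earlier,
in their study of stochastic block models \cite{KL21}. Our aim is to prove
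the general theorem directly from the definition of the process.

Let $\cvd$ be the set of non-increasing, non-negative, square-summable
sequences $\bx=(x_1,x_2,\dots)$, with the $l^2$ norm $\|\cdot\|$. We regard
the entries as masses of blocks. In the multiplicative coalescent
$\bX(t)=(X_1(t),X_2(t),\dots)$, $t\geq0$, of Aldous \cite{A97}, any two blocks
merge at a rate equal to the product of their masses, and $X_j(t)$ is the
$j$th largest mass at time $t$. As usual, we put
\[
  S(t):=\|\bX(t)\|^2=\sum_j X_j(t)^2 .
\]
Our main result is the following. Its last assertion is
\cite[Theorem~1.1]{KL24}.

\begin{theorem}\label{thm:main}
Let $\bX$ be a multiplicative coalescent started from $\bx\in\cvd$, and let
$t\geq0$ and $\lambda>0$. Choose an integer $m\geq0$ so large that
$(2\lambda+t)\sum_{i>m}x_i^2\leq\frac14$. Then
\begin{equation}\label{eq:main}
  \E e^{\lambda S(t)}\leq
  \sqrt2\,\exp\big\{(2\lambda+t)(x_1+\dots+x_m)^2\big\}.
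\end{equation}
In particular, $\E\|\bX(t)\|^n<\infty$ for all $n\in\N$ and $t\geq0$.
\end{theorem}

The proof of the moment bound in \cite{KL24} has three stages. An induction
based on the van den Berg--Kesten (BK) inequality bounds the probability that
$n$ given blocks have merged. A second induction, using the generator and
local martingales, gives the moments for $t<1/\|\bx\|^2$. Larger times are
then reached by grinding the biggest blocks into pieces. Another route is
offered by the universal tightness theorems of Hutchcroft
\cite[Theorem~2.2]{H21}, \cite[Theorem~3.2]{H22}, which bound the tails of
norms of percolation cluster sizes in terms of their typical values. That
route needs the BK inequality, a decomposition of trees, and the almost sure
finiteness of $S(t)$ from \cite{A97}. The proof below uses none of these
ingredients and treats all times at once. Its tools are Jensen's inequality
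and the fact that a graph with $N$ vertices and $k$ components has at least
$N-k$ edges. We are not aware of an earlier proof that $S(t)$ has exponential
moments for general $\bx$ and $t$.

The second theorem of \cite{KL24} concerns the eternal coalescents, which are
indexed by $t\in\R$. Define $\cvt$ in analogy with $\cvd$, and let
\[
  \cI=\big((0,\infty)\times\R\times\cvt\big)\cup
      \big(\{0\}\times\R\times(\cvt\setminus\cvd)\big).
\]
For $(\kappa,t,\bc)\in\cI$ and $s\geq0$ set
\begin{align*}
  W^{\kappa,t,\bc}(s)&=\sqrt\kappa\,W(s)+ts-\tfrac12\kappa s^2
     +\sum_{i}\big(c_i\I_{\{\xi_i\leq s\}}-c_i^2s\big),\\
  B^{\kappa,t,\bc}(s)&=W^{\kappa,t,\bc}(s)-\inf_{r\leq s}W^{\kappa,t,\bc}(r),
\end{align*}
where $W$ is a standard Brownian motion, $\xi_i$ is exponential with rate
$c_i$, and all of these are independent. Write $\Gamma^{\kappa,t,\bc}$ for the
set of excursions of $B^{\kappa,t,\bc}$ away from $0$, and $|\gamma|$ for the
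length of an excursion $\gamma$. Aldous and Limic \cite{AL98} proved that the
marginal laws of the non-constant extremal eternal coalescents are the laws of
these lengths, listed in decreasing order.

\begin{theorem}\label{thm:eternal}
For all $(\kappa,t,\bc)\in\cI$ and $n\in\N$,
\[
  \E\Big(\sum_{\gamma\in\Gamma^{\kappa,t,\bc}}|\gamma|^2\Big)^n<\infty .
\]
\end{theorem}

The case $n=1$ is \cite[Theorem~1.2]{KL24}, and for the standard coalescent it
goes back to \cite{A97}. We include Theorem~\ref{thm:eternal} so that both
theorems of \cite{KL24} are covered. Here we do follow Hutchcroft's method,
and our only contribution is to adapt it to vertices with unequal masses.

\subsection{Graphical construction}\label{sub:graph}
Fix $\bx\in\cvd$ and $t\geq0$, and give the vertex $i\in\N$ the mass $x_i$.
Let $G_t$ be the random graph on $\N$ in which the pairs $\{i,j\}$, $i<j$, are
edges independently, with probabilities
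\[
  p_{ij}=1-e^{-tx_ix_j}.
\]
The mass of a set of vertices is the sum of the masses of its elements. By the
construction of the coalescent in \cite[Section~1.5]{A97}, $\bX(t)$ is the
ordered vector of masses of the components of $G_t$. For a graph $H$ whose
vertices lie in $\N$, let $Q(H)\in[0,\infty]$ be the sum of the squared masses
of its components. Equivalently,
\begin{equation}\label{eq:Q}
  Q(H)=\sum_{i,j}x_ix_j\,\I_{\{i\text{ and }j\text{ lie in the same component
  of }H\}} .
\end{equation}
Thus $S(t)=Q(G_t)$. We denote by $G_t^N$ the subgraph of $G_t$ induced on
$[N]=\{1,\dots,N\}$.

\subsection{Random signs}\label{sub:signs}
Let $\eps_1,\eps_2,\dots$ be independent and uniform on $\{-1,1\}$, and
independent of $G_t$. Put
\[
  M_N=\sum_{i=1}^N\eps_ix_i,\qquad
  D_N=\prod_{\{i,j\}\text{ an edge of }G_t^N}(1+\eps_i\eps_j).
\]
The weight $D_N$ is non-negative, and it vanishes unless the signs are constant
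on each component. This device comes from statistical mechanics. Tilting the
law of the graph and the signs by $D_N$ produces the Edwards--Sokal coupling
\cite{ES88} of an Ising model with its Fortuin--Kasteleyn representation
\cite{FK72}. Lemma~\ref{lem:compare} below is in the spirit of the classical
comparison between percolation and the random-cluster model
\cite[Chapter~3]{G06}. No result from that theory will be needed.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:aux} contains two estimates for $M_N$, from which
Theorem~\ref{thm:main} follows in Section~\ref{sec:main}.
Section~\ref{sec:exc} is independent of these two sections and proves
Theorem~\ref{thm:eternal}.

\section{Two auxiliary estimates}\label{sec:aux}

The first estimate removes the random graph from the problem.

\begin{lemma}\label{lem:compare}
For all $N\in\N$ and $t,\lambda\geq0$,
\[
  \E e^{\lambda Q(G_t^N)}\leq\E e^{(\lambda+t/2)M_N^2}.
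\]
\end{lemma}

\begin{proof}
We show that $\E\big[D_Ne^{\lambda M_N^2}\big]$ lies between the two sides.

\emph{Condition on the graph.} Suppose that $G_t^N$ has $\ell$ edges and $k$
components, with masses $y_1,\dots,y_k$. If the signs are constant on each
component then $D_N=2^\ell$, and otherwise $D_N=0$. A sign vector of the first
kind amounts to a choice $\eta\in\{-1,1\}^k$ of one sign per component. It has
probability $2^{-N}$, and it gives $M_N=\sum_a\eta_ay_a$. Hence
\begin{equation}\label{eq:lower}
  \E\big[D_Ne^{\lambda M_N^2}\,\big|\,G_t^N\big]
  =2^{\ell+k-N}\cdot\frac1{2^k}\sum_{\eta\in\{-1,1\}^k}
     e^{\lambda(\sum_a\eta_ay_a)^2}
  \geq e^{\lambda\sum_ay_a^2}=e^{\lambda Q(G_t^N)} .
\end{equation}
Here we used $\ell\geq N-k$, and Jensen's inequality together with the fact
that $(\sum_a\eta_ay_a)^2$ has average $\sum_ay_a^2$ over $\eta$.

\emph{Condition on the signs.} For $u\geq0$ and $\sigma=\pm1$ we have
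$0\leq1+\sigma(1-e^{-u})\leq e^{\sigma u}$. Indeed, the upper bound is an
equality for $\sigma=-1$, and it reads $2\leq e^u+e^{-u}$ for $\sigma=1$.
Since the edges are independent,
\begin{equation}\label{eq:upper}
  \E[D_N\mid\eps_1,\dots,\eps_N]
  =\prod_{i<j\leq N}(1+p_{ij}\eps_i\eps_j)
  \leq\exp\Big\{t\sum_{i<j\leq N}\eps_i\eps_jx_ix_j\Big\}
  \leq e^{tM_N^2/2}.
\end{equation}
Multiply \eqref{eq:upper} by $e^{\lambda M_N^2}$, and take expectations there
and in \eqref{eq:lower}.
\end{proof}

The second estimate is a classical property of Rademacher series (see, e.g.,
\cite[Chapter~4]{LT91}). We recall its usual proof.

\begin{lemma}\label{lem:rademacher}
If $b>0$ and $b\sum_{i>m}x_i^2\leq\frac14$, then for every $N>m$
\[
  \E e^{bM_N^2/2}\leq\sqrt2\,e^{b(x_1+\dots+x_m)^2}.
\]
\end{lemma}

\begin{proof}
With $R=\sum_{m<i\leq N}\eps_ix_i$ we have
$M_N^2/2\leq(x_1+\dots+x_m)^2+R^2$. Let $Z$ be a standard normal variable,
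independent of the signs. Using $\E e^{uZ}=e^{u^2/2}$ and
$\cosh u\leq e^{u^2/2}$, we get
\[
  \E e^{bR^2}=\E e^{\sqrt{2b}\,ZR}
  =\E\prod_{m<i\leq N}\cosh\big(\sqrt{2b}\,Zx_i\big)
  \leq\E e^{Z^2/4}=\sqrt2 .\qedhere
\]
\end{proof}

\section{\texorpdfstring{$S(t)$}{S(t)} has all exponential moments at all times}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two vertices in the same component of $G_t$ are joined by a finite path, which
lies in $G_t^N$ for all large $N$. So \eqref{eq:Q} shows that
$Q(G_t^N)\uparrow S(t)$ as $N\to\infty$. By monotone convergence,
Lemma~\ref{lem:compare}, and Lemma~\ref{lem:rademacher} with $b=2\lambda+t$,
\[
  \E e^{\lambda S(t)}=\lim_{N\to\infty}\E e^{\lambda Q(G_t^N)}
  \leq\sup_{N>m}\E e^{bM_N^2/2}\leq\sqrt2\,e^{b(x_1+\dots+x_m)^2}.
\]
This is \eqref{eq:main}. An admissible $m$ always exists because $\bx\in l^2$.
The last assertion follows from $\|\bX(t)\|^n\leq1+S(t)^n\leq1+n!\,e^{S(t)}$.
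\end{proof}

\begin{remark}
The integrability in Theorem~\ref{thm:main} cannot be improved for general
$\bx$. Let $t>0$, and let $\varphi\geq0$ be non-decreasing with
$\varphi(r)/r\to\infty$ as $r\to\infty$. We claim that
$\E e^{\varphi(S(t))}=\infty$ for some $\bx\in\cvd$.

For each $k\in\N$ take a group of $n_k$ vertices of mass $(2^ktn_k)^{-1/2}$,
and let $\bx$ list all these masses in non-increasing order. Then
$\|\bx\|^2=1/t$. In the $k$th group, the $j$th vertex is adjacent to an earlier
one with probability $1-e^{-(j-1)/(2^kn_k)}\geq(j-1)/(2^{k+1}n_k)$,
independently over $j=2,\dots,n_k$. Since $(n-1)!/n^{n-1}\geq e^{-n}$, the
group is connected with probability at least $(2^{k+1}e)^{-n_k}$. On that event
$S(t)\geq n_k/(2^kt)$. Therefore
\[
  \E e^{\varphi(S(t))}\geq
  \exp\big\{\varphi\big(n_k/(2^kt)\big)-n_k\ln(2^{k+1}e)\big\}
  \qquad\text{for every }k,
\]
and we can choose each $n_k$ so large that the right-hand side exceeds $k$.
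\end{remark}

\section{Moments for excursion processes}\label{sec:exc}

Lemma~\ref{lem:compare} does not give a uniform bound in the critical window.
For $N$ blocks of mass $N^{-2/3}$ and $t=N^{1/3}$, the variable $tM_N^2/2$
converges in law to $Z^2/2$ with $Z$ standard normal, and
$\E e^{Z^2/2}=\infty$. For Theorem~\ref{thm:eternal} we therefore turn to the
method of \cite[Section~2.1]{H21} and \cite[Section~3]{H22}. We quote two
published results, both of which are also used in \cite{KL24}.

\begin{itemize}
\item[(BK)] \cite{BK85}. Consider a random graph on a finite vertex set with
independent edges, whose probabilities may differ. Let $A$ be a property of
graphs on this vertex set that is preserved by adding edges. Then the
probability that the graph has two edge-disjoint spanning subgraphs with
property $A$ is at most $\p(A)^2$.
\item[(AL)] \cite[Proposition~7 and Lemma~8]{AL98}. For every
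$(\kappa,t,\bc)\in\cI$ there are vectors $\bx^k\in\cvd$, each with finitely
many non-zero entries, and times $t_k\geq0$ with the following property. If
$\bX^k$ is the coalescent started from $\bx^k$, then $\bX^k(t_k)$ converges in
law in $\cvd$ to the ordered sequence of lengths of the excursions in
$\Gamma^{\kappa,t,\bc}$.
\end{itemize}

\begin{lemma}\label{lem:tree}
A finite tree $T$ with positive vertex masses and total mass $w$ has two
edge-disjoint subtrees, each of mass at least $w/3$. (A single vertex counts as
a subtree.)
\end{lemma}

\begin{proof}
Root $T$, and let the \emph{branch} at a vertex consist of that vertex and its
descendants. Among the vertices whose branch has mass at least $w/3$, let $v$
be one farthest from the root. The branch at each child of $v$ then has mass
less than $w/3$. Starting from the single vertex $v$, attach these branches one
at a time, and stop as soon as the resulting subtree $T'$ has mass at least
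$w/3$. The attached branches, if any, have total mass less than $2w/3$, because
the mass was below $w/3$ before the last step and that step added less than
$w/3$. Deleting them from $T$ leaves a subtree $T''$ of mass greater than
$w/3$, which shares only the vertex $v$ with $T'$.
\end{proof}

\begin{proposition}\label{prop:square}
If $\bx\in\cvd$ has finitely many non-zero entries, then for all $t\geq0$ and
$r>0$
\[
  \p\big(S(t)>9r\big)\leq\p\big(S(t)>r\big)^2 .
\]
\end{proposition}

\begin{proof}
Let $N$ be the number of non-zero entries, so that $S(t)=Q(G_t^N)$. Apply
Lemma~\ref{lem:tree} to a spanning tree of each component of $G_t^N$. Let $H'$
be the graph on $[N]$ with the edges of all the first subtrees, and $H''$ the
one with the edges of all the second subtrees. These are edge-disjoint
subgraphs of $G_t^N$, and both $Q(H')$ and $Q(H'')$ are at least $S(t)/9$. So
if $S(t)>9r$, then $H'$ and $H''$ both have the property $Q>r$. By
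\eqref{eq:Q} this property is preserved by adding edges, and (BK) gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eternal}]
In the notation of (AL), the variables $Y_k=\|\bX^k(t_k)\|^2$ converge in law
to $Y=\sum_{\gamma\in\Gamma^{\kappa,t,\bc}}|\gamma|^2$, which is almost surely
finite. They are therefore tight, and there is $r>0$ with
$\p(Y_k>r)\leq\frac12$ for all $k$. Iterating Proposition~\ref{prop:square}
gives $\p(Y_k>9^jr)\leq2^{-2^j}$ for all $k$ and all $j\geq0$. The half-line
$(9^jr,\infty)$ is open, so the same bound holds for $Y$. Consequently
\[
  \E Y^n\leq r^n+\sum_{j=0}^\infty(9^{j+1}r)^n\,2^{-2^j}<\infty .\qedhere
\]
\end{proof}

\end{document}
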